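\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{quest}[equation]{Question}

\newcommand{\co}{\colon\thinspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Fixed points in strongly pseudoconvex balls]{Fixed points of compact groups in strongly pseudoconvex balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 3$ we construct a strongly pseudoconvex domain in $\C^n$ that has real analytic boundary, is diffeomorphic to the ball, and carries a finite group of automorphisms with no common fixed point. No such domain exists for $n\le 2$. Thus the fixed point theorem for compact automorphism groups of convex domains extends to contractible strongly pseudoconvex domains exactly in dimensions one and two. Finite groups of symplectomorphisms of the standard $\R^{2n}$ have the same threshold.
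\end{abstract}
\maketitle

\section{Introduction}
\label{sec: intro}

A compact group of automorphisms of the unit ball in $\C^n$ fixes a point. Greene and Krantz~\cite{GK} extended this to small perturbations of the ball, and by a theorem of Lempert it holds for smoothly bounded convex domains, see~\cite{GKK}. Convexity is not preserved by biholomorphisms, so one would like to replace it by the invariant conditions of contractibility and strong pseudoconvexity. Here we determine the dimensions in which this can be done.

To fix terminology, a \emph{strongly pseudoconvex domain} in $\C^n$ is a bounded connected open set of the form $\{\rho<0\}$, where $\rho$ is a smooth strictly plurisubharmonic function near the closure of the set and $0$ is a regular value. A \emph{fixed point} of an action is a point fixed by the whole group. We prove the following.

\begin{thm}
\label{thm: main}
For every $n\ge 3$ there is a strongly pseudoconvex domain $\Omega\subset\C^n$ with real analytic boundary such that $\overline\Omega$ is diffeomorphic to the closed $2n$-ball, and the alternating group $A_5$ acts holomorphically on a neighborhood of $\overline\Omega$, preserving $\Omega$ and fixing no point.
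\end{thm}

In the other direction, a compact Lie group that acts holomorphically on an acyclic complex surface always has a fixed point. We include the short proof in Appendix~\ref{sec: surfaces}. Automorphism groups of bounded domains are Lie groups, so together with the Riemann mapping theorem this gives a complete answer.

\begin{cor}
\label{cor: threshold}
The statement that every compact group of automorphisms of every contractible strongly pseudoconvex domain in $\C^n$ has a fixed point is true if and only if $n\le 2$.
\end{cor}

Let us compare this with earlier work. For a single map there is no threshold. Huang~\cite{Hua} proved in all dimensions that a holomorphic self-map of a contractible strongly pseudoconvex domain has a fixed point unless its iterates converge to a boundary point; see also~\cite{Aba}. In particular, the group in Theorem~\ref{thm: main} cannot be cyclic. Abate and Heinzner~\cite{AH} found periodic automorphisms without fixed points on contractible bounded pseudoconvex domains of high dimension, but by Huang's theorem those domains are not strongly pseudoconvex.

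The closest precedent comes from smooth topology. Floyd and Richardson~\cite{FR} gave the first fixed point free action of a finite group on a disk, and Oliver~\cite{Oli} determined which finite groups have such actions. Making an action on the $n$-disk real analytic and passing to a thin complex tube, one gets a domain in $\C^n$. Morimoto's action of $A_5$ on $S^6$ with one fixed point~\cite{Mor} leads in this way to Theorem~\ref{thm: main} for $n\ge 6$. Hence the new cases are $n=3,4,5$. Complexifying a disk cannot reach the first two of them, because every smooth action of a finite group on a disk of dimension $\le 4$ has a fixed point~\cite{BKS}.

We complexify instead the punctured Poincar\'e homology sphere of~\cite{FR}, and kill its fundamental group with one free orbit of $2$-handles and one free orbit of $3$-handles. Topologically this is the plus construction, and surgery on the same homology sphere underlies the actions in~\cite{Ste, Mor}. The handles are made strongly pseudoconvex by Eliashberg's method~\cite{Eli}. The point that needs care is that the result must carry the action and also embed holomorphically in $\C^3$. We arrange the action by gluing copies of a single handle, and then construct a new embedding, which is not equivariant, by approximation on the cores of the handles. This use of approximation follows Forstneri\v c and Slapar~\cite{FS}.

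The domain $\Omega$ is not biholomorphic to the ball, so $\Aut(\Omega)$ is compact by the Wong--Rosay theorem, see~\cite{GKK}. A point that is attached to $\Omega$ in a biholomorphically natural way would be fixed by $\Aut(\Omega)$. Also, a finite group of isometries of a complete simply connected manifold of nonpositive curvature has a fixed point. So we obtain:

\begin{cor}
For $n\ge 3$ there is no biholomorphically natural choice of a point in the strongly pseudoconvex domains in $\C^n$ that are diffeomorphic to the ball and have compact automorphism group. Some of these domains admit no complete Riemannian metric of nonpositive sectional curvature that is invariant under their automorphisms.
\end{cor}

The same handles can be attached symplectically. Flexibility of Weinstein structures then identifies the resulting manifold.

\begin{thm}
\label{thm: symplectic}
The standard symplectic $\R^{2n}$ has a finite group of symplectomorphisms without a fixed point if and only if $n\ge 3$.
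\end{thm}

Our construction relies on the icosahedral group. By~\cite{Oli} the abelian group $\Z_{30}\times\Z_{30}$ also acts on some disk without a fixed point, which suggests a question that we leave open.

\begin{quest}
{\rm What is the least $n$ such that some contractible strongly pseudoconvex domain in $\C^n$ has two commuting periodic automorphisms with no common fixed point?}
\end{quest}

\section{Background on handles}
\label{sec: background}

This section collects the results that we quote. Manifolds and maps are smooth, homology has integer coefficients, and from now on $G=A_5$.

Let $(M,J)$ be a complex manifold of complex dimension $3$. A \emph{Stein domain} in $M$ is a compact connected set $W=\{\rho\le 0\}$, where $\rho$ is strictly plurisubharmonic near $W$ and $0$ is a regular value. The complex tangencies $\xi=T\p W\cap JT\p W$ form a contact structure on $\p W$. A submanifold of a contact $5$-manifold is \emph{isotropic} if it is tangent to the contact structure, and \emph{Legendrian} if in addition it is a surface. The critical points of a strictly plurisubharmonic Morse function on $W$ have index $\le 3$. Turning such a function upside down shows that
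\begin{equation}
\label{eq: 2-connected}
\text{the pair $(W,\p W)$ is $2$-connected.}
\end{equation}

A submanifold $\Delta\subset M$ is \emph{totally real} if $T_x\Delta\cap JT_x\Delta=0$ for all $x\in\Delta$. A totally real disk $\Delta$ is \emph{orthogonally attached} to $W$ if $\Delta\cap W=\p\Delta\subset\p W$, the disk is transverse to $\p W$, and $JT_x\Delta\subset T_x\p W$ for $x\in\p\Delta$.

The first result is Eliashberg's handle construction~\cite{Eli}, see also~\cite{FK} and~\cite[Chapter 8]{CE}. It matters to us that the construction is local near the disk.

\begin{thm}
\label{thm: handle}
Let $\Delta$ be a totally real disk orthogonally attached to a Stein domain $W=\{\rho\le 0\}$, and let $N$ be a neighborhood of $\Delta$. Then for some arbitrarily small $\eta\ge 0$ one can attach to $\{\rho\le\eta\}$, inside $N$, a handle with core along $\Delta$, so that the resulting compact domain contains $W\cup\Delta$, has smooth strongly pseudoconvex boundary, and agrees with $\{\rho\le\eta\}$ outside a compact subset of $N$.
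\end{thm}

The union of $W$ and finitely many disjoint orthogonally attached totally real disks is holomorphically convex in a Stein neighborhood~\cite[Chapter 8]{CE}. The Mergelyan theorem for such sets takes the following form, see~\cite[Section 3.8]{For-book} and~\cite{MOW}.

\begin{thm}
\label{thm: Mergelyan}
Let $S$ be the union of a Stein domain $W$ and finitely many disjoint orthogonally attached totally real disks. Let $F$ be a smooth complex valued function near $S$ that is holomorphic near $W$ and has complex linear differential at each point of $S$. Then there are functions $f_j$, each holomorphic near $S$, such that $f_j\to F$ and $df_j\to dF$ uniformly on $S$.
\end{thm}

Next we record two consequences of Gromov's $h$-principles.

\begin{lem}
\label{lem: totally real}
Let $k\in\{2,3\}$, and let $e\co D^k\to\C^3$ be an embedding that is totally real near $\p D^k$. Then $e$ can be made totally real by a $C^0$ small isotopy that is fixed near $\p D^k$.
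\end{lem}
\begin{proof}
By the $h$-principle for totally real embeddings~\cite[Chapter 7]{CE} it suffices to deform $de$, relative to a neighborhood of the boundary and through injective real linear maps, to a map with totally real images. The obstruction lies in the relative group $\pi_k(V_k(\R^6),V_k(\C^3))$ of the real and complex Stiefel manifolds.

For $k=2$ this group vanishes because $V_2(\R^6)$ is $3$-connected and $V_2(\C^3)=SU(3)$ is simply connected. For $k=3$ we have $V_3(\C^3)=U(3)$ and $\pi_2U(3)=0$. Moreover, both maps
\[
\pi_3U(3)\to\pi_3SO(6)\to\pi_3V_3(\R^6)
\]
are onto, because $SO(6)/U(3)=\C P^3$ has trivial $\pi_3$ and $SO(3)$ has trivial $\pi_2$. So the group vanishes in this case too.
\end{proof}

For Theorem~\ref{thm: symplectic} we need Murphy's notion of a loose Legendrian~\cite{Mur}, see also~\cite[Chapter 7]{CE}. A Legendrian link is \emph{loose} if each component meets some contact ball, disjoint from the other components, in a certain standard model. Any connected Legendrian surface in a contact $5$-manifold can be made loose by a stabilization inside a small ball, and this does not change its homotopy class.

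\begin{lem}
\label{lem: spheres}
Let $G$ act on a closed contact $5$-manifold $(Y,\xi)$, preserving a contact form and freely outside a finite union of circles. Let $u\co S^{k-1}\to Y$ be a map, where either $k=2$, or $k=3$ and $u^*c_1(\xi)=0$. Then $u$ is homotopic to an isotropic embedding $\lambda$ whose translates $g\lambda$, $g\in G$, have disjoint images. If $k=3$, the translates can be assumed to form a loose link.
\end{lem}
\begin{proof}
By general position we may assume that $u$ maps into the free part $Y_0$ of $Y$. Let $\bar u$ be its projection to the contact manifold $Y_0/G$. The bundle $u^*\xi$ is a trivial complex bundle of rank $2$, and $TS^{k-1}\otimes\C$ is trivial of rank $k-1$. Hence $\bar u$ is covered by an isotropic bundle monomorphism. The $h$-principle for isotropic immersions~\cite[Chapter 7]{CE} makes $\bar u$ homotopic to an isotropic immersion, and a generic one is an embedding. If $k=3$, we stabilize it inside an evenly covered ball.

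Lifting the homotopy to $Y_0$ gives $\lambda$. Its translates are disjoint because its projection is injective and $G$ acts freely on $Y_0$. For $k=3$ the lifts of the ball show that the link is loose.
\end{proof}

\section{Adding an orbit of handles}
\label{sec: orbit}

By a \emph{$G$-domain} we mean a Stein domain $W\subset\C^3$ together with a holomorphic $G$-action on an open neighborhood $U$ of $W$ such that
\begin{itemize}
\item[(a)] $W$ is invariant and $G$ has no fixed point in $U$,
\item[(b)] the fixed point set of each $g\neq 1$ has complex dimension $\le 1$.
\end{itemize}
The action need not extend to $\C^3$. After averaging a defining function and shrinking $U$, we can write $W=\{\rho\le 0\}$, where $\rho$ is invariant and strictly plurisubharmonic on $U$, and $\{\rho\le\e\}$ is compact for small $\e>0$.

Let $Z$ be the gradient of $\rho$ in the K\"ahler metric with potential $\rho$. It is invariant, and hence tangent to the fixed point set of each $g$. So these sets are transverse to $\p W$, and by (b) the action on $\p W$ is free outside a finite union of circles. The action preserves the contact form $-d\rho\circ J$. Also $c_1(\xi)=0$ because $\xi\oplus\C$ is trivial. Thus Lemma~\ref{lem: spheres} applies to every map of $S^1$ or $S^2$ into $\p W$.

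We say that a finite collection of disjoint embeddings $S^{k-1}\to\p W$ \emph{bounds outside $W$} if it extends to a collection of disjoint embeddings $D^k\to\C^3$ that meet $W$ only along their boundaries and are transverse to $\p W$.

\begin{lem}
\label{lem: disks}
Let $W\subset\C^3$ be a Stein domain.
\begin{itemize}
\item[\textup{(i)}] Every finite collection of disjoint circles in $\p W$ bounds outside $W$.
\item[\textup{(ii)}] Suppose that $H^3(W)=0$. If disjoint $2$-spheres in $\p W$ represent a basis of $H_2(W)$, then they bound outside $W$.
\end{itemize}
\end{lem}
\begin{proof}
Set $E=S^6\setminus\Int W$, where $S^6=\C^3\cup\{\infty\}$. It is enough to find the disks in $E$, since they can be moved off $\infty$. By~\eqref{eq: 2-connected} the map $\pi_1(\p W)\to\pi_1(W)$ is an isomorphism, so van Kampen's theorem gives $\pi_1(E)\cong\pi_1(S^6)=1$. Now (i) follows by general position.

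In (ii) Alexander duality gives $H_2(E)\cong H^3(W)=0$, so $E$ is $2$-connected. Hence the spheres bound generically immersed $3$-disks $\Delta_1,\dots,\Delta_r$ in $E$. Their classes form a basis of
\[
H_3(E,\p E)\cong H_3(S^6,W)\cong H_2(W).
\]
By Lefschetz duality there are classes $s_i\in H_3(E)$ with intersection numbers $s_i\cdot\Delta_j=\delta_{ij}$. They are represented by immersed spheres by the Hurewicz theorem, and $s_i\cdot s_j=0$ because $E\subset S^6$. Using interior connected sums, replace each $\Delta_i$ by
\[
\Delta_i'=\Delta_i-\sum_{j>i}(\Delta_i\cdot\Delta_j)\,s_j.
\]
Then $\Delta_i'\cdot\Delta_j'=0$ for $i<j$. The self-intersection number of a $3$-disk in a $6$-manifold is defined modulo $2$, and we make it zero by inserting a local double point if necessary. Since $E$ is simply connected of dimension $6$, the Whitney trick~\cite{Whi} removes all intersections and self-intersections without moving the boundaries.
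\end{proof}

The next result is the main step of the construction. Note that the disks in its hypothesis are not asked to be related by any symmetry.

\begin{prop}
\label{prop: orbit}
Let $W$ be a $G$-domain with $H^1(W)=0$, let $k\in\{2,3\}$, and let $\lambda\co S^{k-1}\to\p W$ be an isotropic embedding whose translates are disjoint and bound outside $W$. Let $S$ be the $G$-space obtained from $W$ by attaching a $k$-cell along each $g\lambda$. Then there are a $G$-domain $W'$ and an equivariant map $S\to W'$ that is a homotopy equivalence.
\end{prop}
\begin{proof}
\emph{Step 1: totally real disks.}
Let $Z_t$ be the flow of $Z$. By uniqueness of collars the disjoint embeddings $e_g\co D^k\to\C^3$ that extend the $g\lambda$ can be chosen so that
\[
e_g(rv)=Z_{1-r}(g\lambda(v))\qquad\text{for $v\in S^{k-1}$ and $r$ near $1$.}
\]
As $Z$ is invariant,
\begin{equation}
\label{eq: collar}
e_g=g\circ e_1\quad\text{near $\p D^k$.}
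\end{equation}
The tangent spaces of $g\lambda$ lie in $\xi$ and are isotropic for the K\"ahler form of $\rho$. The vector $Z$ is orthogonal to the complex subspace $\xi$, and $JZ$ is tangent to $\p W$. It follows that each $e_g$ is totally real near the boundary, and that along the boundary $J$ takes its tangent spaces into $T\p W$.

Apply Lemma~\ref{lem: totally real} to each $e_g$. The isotopies are small and fixed near the boundary. So we may assume that the $e_g$ are disjoint totally real disks that are orthogonally attached to $W$ and satisfy~\eqref{eq: collar}.

\emph{Step 2: extending the action.}
Set $\Delta=e_1(D^k)$ and $U_\e=\{\rho<\e\}$. If $\e>0$ is small and $N$ is a thin open neighborhood of $\Delta$ in $\C^3$, then $N\cap U_\e$ lies so close to $\p\Delta$ that its translates are disjoint. Let $M$ be obtained from the disjoint union of $U_\e$ and $G\times N$ by identifying
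\[
(g,x)\sim gx\qquad\text{for $g\in G$ and $x\in N\cap U_\e$.}
\]
The gluing map is a biholomorphism of open sets. Its graph is closed: if $x_j\in N\cap U_\e$ converge to $x\in N$ and $gx_j$ converge to $y\in U_\e$, then $x=g^{-1}y\in U_\e$. Hence $M$ is a Hausdorff complex manifold.

The formula $h(g,x)=(hg,x)$ extends the action on $U_\e$ to a holomorphic action on $M$, which is free outside $U_\e$. The disks $\{g\}\times\Delta$ are disjoint, totally real, and orthogonally attached to $W$. We identify their union with $W$ with the $G$-space $S$.

\emph{Step 3: a smooth embedding.}
We construct a smooth map $F$ from a neighborhood of $S$ in $M$ to $\C^3$ such that $F$ is the identity near $W$,
\begin{equation}
\label{eq: F}
F(g,e_1(v))=e_g(v)\qquad\text{for $g\in G$ and $v\in D^k$,}
\end{equation}
and $dF$ is a complex linear isomorphism at each point of $S$. The first two requirements are compatible by~\eqref{eq: collar}. By the tubular neighborhood theorem it remains to prescribe $dF$ along the disks. That is, we need smooth maps $A_g\co D^k\to GL(3,\C)$ with $A_g\circ de_1=de_g$, such that $A_g(v)$ is the differential of $g$ at $e_1(v)$ when $v$ is near $\p D^k$.

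If $k=3$, the partial derivatives of $e_1$ and of $e_g$ form complex bases of $\C^3$. So $A_g$ is determined by $A_g\circ de_1=de_g$, and the boundary condition follows from~\eqref{eq: collar}.

Let $k=2$. Choose $\nu\co D^2\to\C^3$ with $\det(\p_1e_1,\p_2e_1,\nu)=1$. We have to extend the field $\nu_g=dg(\nu)$ from a neighborhood of $\p D^2$ to $D^2$ so that $\det(\p_1e_g,\p_2e_g,\nu_g)$ has no zeros. The only obstruction is the winding number of this determinant along $\p D^2$. By~\eqref{eq: collar} the determinant equals $(\det dg)\circ\lambda$ there. The function $\det dg\co W\to\C\setminus\{0\}$ is null-homotopic because $H^1(W)=0$, so the winding number is zero. We extend $\nu_g$ and set $A_g\nu=\nu_g$.

The disks $e_g$ are disjoint and their interiors miss $W$, so $F$ is injective on $S$ by~\eqref{eq: F}. It is a local diffeomorphism along the compact set $S$, and hence embeds a neighborhood of $S$.

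\emph{Step 4: a holomorphic embedding.}
Fix a Riemannian metric on $M$ with distance function $d$. By Step 3 there is $c>0$ with $|F(x)-F(y)|\ge c\,d(x,y)$ for $x,y\in S$. Since the disks are transverse to $\p W$, there is $L$ such that any $x,y\in S$ are joined in $S$ by a path of length $\le L\,d(x,y)$.

Apply Theorem~\ref{thm: Mergelyan} to the components of $F$. It gives a holomorphic map $f$ from a neighborhood of $S$ to $\C^3$ such that on $S$ the differential $df$ is invertible and $\|df-dF\|\le c/(2L)$. Integration along the above paths yields
\[
|f(x)-f(y)|\ge \tfrac{c}{2}\,d(x,y)\qquad\text{for $x,y\in S$.}
\]
Thus $f$ is injective on $S$ and locally biholomorphic along $S$. So it maps some open neighborhood $V$ of $S$ biholomorphically onto an open subset of $\C^3$. Intersecting the translates of $V$, we may assume that $V$ is invariant.

\emph{Step 5: thickening.}
Choose a neighborhood $N'\subset V$ of the disk $\{1\}\times\Delta$ whose translates are disjoint. Apply Theorem~\ref{thm: handle} to this disk and $N'$, with $\eta$ so small that $\{\rho\le\eta\}$ lies in $V$ and is the union of $W$ and a collar. This modifies the invariant domain $\{\rho\le\eta\}$ in a compact subset of $N'$. Copy the modification to each $gN'$ by means of $g$.

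The result is an invariant compact domain $W''\subset V$ with smooth strongly pseudoconvex boundary. It consists of $\{\rho\le\eta\}$ and one handle along each disk, so the inclusion $S\subset W''$ is a homotopy equivalence.

Set $W'=f(W'')$, and transport the action from $V$ to $f(V)$. A compact domain in $\C^3$ with smooth strongly pseudoconvex boundary has a strictly plurisubharmonic defining function, so $W'$ is a Stein domain. Conditions (a) and (b) hold because $G$ acts freely on $M\setminus U_\e$.
\end{proof}

\section{Proofs of Theorems~\ref{thm: main} and~\ref{thm: symplectic}}
\label{sec: proofs}

We first recall the example of~\cite{FR}. Regard $G$ as the rotation group of the icosahedron, and let it act by left translations on the Poincar\'e homology sphere $\Sigma=SO(3)/G$. Since $G$ is its own normalizer in $SO(3)$, there is exactly one fixed point $o$. Let $\Sigma_0$ be the complement of a small invariant open ball about $o$. Then $\Sigma_0$ is compact and acyclic. Its fundamental group is the binary icosahedral group, which is normally generated by any noncentral element.

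\begin{lem}
\label{lem: start}
There is a $G$-domain $W_0$ that is homotopy equivalent to $\Sigma_0$.
\end{lem}
\begin{proof}
The manifold $\Sigma$ is a real analytic totally real submanifold of the complex threefold $SO(3,\C)/G$, on which $G$ acts by left translations. An element $g\neq 1$ fixes the coset $hG$ exactly when $h^{-1}gh\in G$. Such $h$ form finitely many cosets of the centralizer of $g$, which has complex dimension one. This gives condition (b).

Every closed orientable $3$-manifold has a totally real embedding in $\C^3$~\cite{For-emb}. Approximate such an embedding of $\Sigma$ by a real analytic one and complexify it. This gives a holomorphic embedding into $\C^3$ of a thin tubular neighborhood $T$ of $\Sigma$, taken with respect to an invariant Hermitian metric.

Let $\pi\co T\to\Sigma$ be the nearest point projection and $\delta$ be the squared distance to $\Sigma$. Since $\Sigma$ is totally real, we may assume that $\delta$ is strictly plurisubharmonic near $\overline T$. Choose an invariant function $\varphi$ on $\Sigma$ with regular value $0$ and $\Sigma_0=\{\varphi\le 0\}$. For large $C$ the invariant function
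\begin{equation}
\label{eq: rho}
\rho=\varphi\circ\pi+C\delta
\end{equation}
is strictly plurisubharmonic on $T$, and $W_0=\{\rho\le 0\}$ is a compact subset of $T$. The function $\rho$ has positive derivative along the normal geodesics away from $\Sigma$. Hence its critical points are those of $\varphi$, and $W_0$ is a Stein domain that deformation retracts onto $\Sigma_0$. Finally, $\pi$ is equivariant, so the neighborhood $\pi^{-1}(\Sigma\setminus\{o\})$ of $W_0$ contains no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By~\eqref{eq: 2-connected} and Lemma~\ref{lem: spheres} there is an isotropic circle in $\p W_0$ that has disjoint translates and normally generates $\pi_1(W_0)$. The translates bound outside $W_0$ by Lemma~\ref{lem: disks}(i). Let $W_1$ be the $G$-domain given by Proposition~\ref{prop: orbit}. Up to homotopy it is obtained from the acyclic space $W_0$ by attaching one free orbit of $2$-cells, which kill the fundamental group. Hence $W_1$ is simply connected, its reduced homology vanishes outside degree $2$, and
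\[
H_2(W_1)\cong\Z[G]\quad\text{as a $G$-module.}
\]
In particular, $H^1(W_1)=H^3(W_1)=0$.

By the Hurewicz theorem and~\eqref{eq: 2-connected} the element $1\in\Z[G]$ is represented by a map $S^2\to\p W_1$. Lemma~\ref{lem: spheres} deforms it to a Legendrian sphere with disjoint translates. The translates represent a basis of $H_2(W_1)$, so they bound outside $W_1$ by Lemma~\ref{lem: disks}(ii). Let $W_2$ be the $G$-domain given by a second application of Proposition~\ref{prop: orbit}. The new $3$-cells are attached along a basis of $H_2(W_1)$. Thus $W_2$ is simply connected and acyclic, and hence contractible.

Approximate an invariant strictly plurisubharmonic defining function of $W_2$ by a real polynomial, in the $C^2$ topology on a compact invariant neighborhood of $W_2$, and average the polynomial over $G$. The average $\rho$ is real analytic because the action is holomorphic. If the approximation is close, then in that neighborhood $\{\rho\le 0\}$ is a $G$-domain diffeomorphic to $W_2$. For $n\ge 3$ set
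\[
\Omega=\{(z,w)\in\C^3\times\C^{n-3}\,:\,\rho(z)+|w|^2<0\},
\]
and let $G$ act on $z$ only. This is a strongly pseudoconvex domain with real analytic boundary, and the action near its closure has no fixed point.

Scaling $w$ to zero shows that $\overline\Omega$ is contractible. It has a handle decomposition with handles of index $\le n$, so the pair $(\overline\Omega,\p\Omega)$ is $(n-1)$-connected, and therefore $\p\Omega$ is simply connected. Since $2n\ge 6$, the $h$-cobordism theorem~\cite[Section 9]{Mil} shows that $\overline\Omega$ is diffeomorphic to the closed ball.
\end{proof}

For the symplectic statement we use the terminology of~\cite{CE} and the following three facts.
\begin{itemize}
\item[(1)] A Weinstein handle can be attached to a Liouville domain along an isotropic sphere with trivialized symplectic normal bundle, and the construction is local near the sphere~\cite{Wei}.
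\item[(2)] A $6$-dimensional Weinstein domain is flexible if it is obtained from one with handles of index $\le 2$ by attaching $3$-handles along a loose link. Two flexible Weinstein structures on the same domain of dimension $\ge 6$ are Weinstein homotopic if their symplectic forms are homotopic through nondegenerate $2$-forms~\cite[Chapter 14]{CE}.
\item[(3)] Liouville homotopic domains have symplectomorphic completions~\cite[Chapter 11]{CE}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm: symplectic}]
A finite group of symplectomorphisms preserves a compatible almost complex structure. So for $n\le 2$ it has a fixed point by Appendix~\ref{sec: surfaces}. For the converse it suffices to treat $n=3$ and then multiply by a trivial action.

Give $W_0$ the invariant Liouville form $-d\rho\circ J$, where $\rho$ is as in~\eqref{eq: rho}. Attach a Weinstein $2$-handle along the isotropic circle used in the previous proof, and attach copies of it along the translates. The result is a simply connected Liouville domain $X_1$ on which $G$ acts preserving the Liouville form. Its only nonzero reduced homology group is $H_2(X_1)\cong\Z[G]$.

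The symplectic normal bundle of the circle is a complex line bundle. Twisting its trivialization once changes the value of $c_1(X_1)$ on $1\in\Z[G]$ by $\pm1$. We choose the trivialization for which this value is zero.

The pair $(X_1,\p X_1)$ is $2$-connected, and the action on $\p X_1$ is still free outside finitely many circles. So Lemma~\ref{lem: spheres} represents $1\in\Z[G]$ by a Legendrian sphere whose translates form a loose link. Attach a free orbit of Weinstein $3$-handles along this link, and call the result $X_2$. As in the previous proof, $X_2$ is diffeomorphic to the closed $6$-ball and contains no fixed point. The action extends to a symplectic action on the completion $\widehat X_2$ that commutes with the Liouville flow. The backward flow takes every point into $X_2$, so $\widehat X_2$ contains no fixed point either.

It remains to identify $\widehat X_2$, and for this we forget the action. Since $\Sigma_0$ is a connected $3$-manifold with nonempty boundary, we can deform $\varphi$ in the interior of $\Sigma_0$, keeping it negative there, to a Morse function on $\Sigma_0$ with no critical points of index $3$. We may assume that $C$ was chosen large enough for the whole deformation. Then~\eqref{eq: rho} gives a Liouville homotopy from $W_0$ to a Weinstein domain with handles of index $\le 2$. Gray's stability theorem carries the attaching spheres and their framings along the homotopy, and it preserves looseness. Hence $X_2$ is Liouville homotopic to a flexible Weinstein structure on the $6$-ball. Any two nondegenerate $2$-forms on the ball that define the same orientation are homotopic. By (2) and (3) the completion $\widehat X_2$ is symplectomorphic to the standard $\R^6$.
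\end{proof}

\appendix

\section{Compact Lie Group Actions on Acyclic Surfaces}
\label{sec: surfaces}

Here we prove the positive statements used in Corollary~\ref{cor: threshold} and Theorem~\ref{thm: symplectic}. The arguments are standard in the theory of transformation groups, and we claim no novelty for them. For single holomorphic maps compare~\cite{Aba}.

A compact Lie group that acts smoothly on $\R^2$ preserves a conformal structure. By uniformization it acts conformally on the Euclidean or the hyperbolic plane, and so it has a fixed point. We also use Smith's theorem~\cite[Chapter III]{Bre}: a diffeomorphism of prime order $p$ of an acyclic manifold has a fixed point set that is acyclic modulo $p$, and in particular nonempty and connected.

\begin{prop}
Let $X$ be an acyclic almost complex manifold of real dimension $4$ without boundary. If a compact Lie group $K$ acts smoothly on $X$ preserving the almost complex structure, then $K$ has a fixed point.
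\end{prop}
\begin{proof}
We may assume that $K$ is nontrivial and acts effectively. Then each isotropy group acts faithfully on the tangent space, and so embeds in $U(2)$. Since $X$ is acyclic, the equivariant first Chern class of $TX$ lies in
\[
H^2_K(X)\cong H^2(BK)\cong\Hom(K,S^1).
\]
Let $\chi$ be the corresponding character and $K_0$ be its kernel. By naturality, $\chi$ restricts on each isotropy group to the determinant of the tangent representation. Hence the isotropy groups of $K_0$ embed in $SU(2)$, and every nontrivial element of $K_0$ has only isolated fixed points.

By Smith's theorem an element of $K_0$ of prime order has exactly one fixed point. The same then holds for every nontrivial element of $K_0$ of finite order, because it commutes with a power of itself that has prime order.

Let $H$ be a nontrivial finite subgroup of $K_0$. Counting the pairs $(h,x)$ with $h\in H\setminus\{1\}$ and $hx=x$ gives
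\[
1-\frac{1}{|H|}=\sum\Bigl(1-\frac{1}{|H_x|}\Bigr),
\]
where the sum is over the $H$-orbits with nontrivial isotropy group $H_x$. Each term is at least $1/2$, so there is exactly one such orbit, and for it $H_x=H$. Thus $H$ has a unique fixed point, and $H$ embeds in $SU(2)$.

If $K_0$ is finite and nontrivial, then its unique fixed point is fixed by $K$, because $K_0$ is normal. If $K_0$ is infinite, then its identity component contains no copy of $\Z_2\times\Z_2$, and so is isomorphic to $S^1$ or $SU(2)$. Either group has a unique involution. This involution is central in $K$, and hence $K$ fixes its unique fixed point.

Finally, if $K_0$ is trivial, then $K$ embeds in $S^1$. Let $F$ be the fixed point set of an element of $K$ of prime order $p$. It is $K$-invariant, and it is a proper almost complex submanifold that is acyclic modulo $p$. So $F$ is a point or is diffeomorphic to $\R^2$, and in both cases $K$ fixes a point of $F$.
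\end{proof}

\end{document}
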